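\documentclass[twoside,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Remark}[lemma]{\sc Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\hT}{\overline{\mathscr{T}}^{\wedge}}
\newcommand{\Cob}{\widehat{\Omega}}
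\newcommand{\hB}{\widehat{\mathrm{B}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Coop}{\mathsf{upCoop}_\infty}
\newcommand{\Op}{\mathsf{curv}~\mathsf{abs}~\mathsf{pOp}^{\mathsf{comp}}}

\title{The model structure on curved absolute operads by change of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M70; Secondary 18N40, 18C35.}
\keywords{Curved operads, absolute operads, model categories, Bar-Cobar adjunction.}

\begin{document}

\begin{abstract}
Roca i Lucio showed that complete curved absolute partial operads carry a model structure, transferred from counital partial cooperads up to homotopy. We give a short and self-contained proof of this theorem, including the existence of the model structure which is transferred. It rests on one construction, the free adjunction of an acyclic complex of generators, and on one lifting lemma. Cofree coalgebras never appear, since the complete Bar construction is only used as a right adjoint. A few more lines show that the complete Bar-Cobar adjunction is a Quillen equivalence.
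\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\textbf{Global picture.} The derivation of a curved operad squares to the bracket with an element $\theta$. Such an operad has no homology, and its weak equivalences must be defined in some other way. One can add filtrations to the ground category, as J. Bellier-Mill\`es and G. C. Drummond-Cole do in \cite{BMDC}. In \cite{RiL}, V. Roca i Lucio relies on Koszul duality instead. He considers \textit{absolute} operads, in which infinite series of trees can be composed, and tests weak equivalences on their complete Bar constructions. These are counital cooperads up to homotopy, so they do have homology.

\medskip

This method originates in the work of B. Le Grignou and D. Lejay \cite{LGL} on coalgebras over a one-colored operad. Its difficulty is that the complete Bar construction is built on a cofree coalgebra which is not conilpotent. The proof in \cite{RiL} extends to groupoid-colored operads the description of this coalgebra due to M. Anel \cite{Anel}, as well as the calculus of its coderivations. It then constructs cylinders following \cite{LG}, and adapts the analysis of fibrations and graded quasi-isomorphisms of \cite[Section 10]{LGL}. The most economical later argument that we know of is that of Le Grignou and Roca i Lucio \cite[Section 6]{LGRiL}, which concerns one-colored quasi-planar cooperads over any field. There, the transfer is reduced to the construction of fibrant resolutions and of a path object. The cofree coalgebra is still needed, and the model structure on coalgebras requires a separate argument. We refer to \cite{PRY} for recent uses of these model structures.

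\medskip

\textbf{Main results.} We give a direct proof of the transfer theorem of \cite[Section 7]{RiL}, the second theorem in the introduction of \textit{op.\ cit.}, on which its homotopy theory of curved operads is based.

\begin{theoremintro}[Theorems \ref{thm: cooperads} and \ref{thm: operads}]\label{thm: A}
Counital partial cooperads up to homotopy, with strict morphisms, form a cofibrantly generated model category whose cofibrations are the degree-wise injections and whose weak equivalences are the arity-wise quasi-isomorphisms. This structure transfers along the adjunction
\[
\begin{tikzcd}[column sep=6pc]
\Coop \arrow[r, shift left=1.1ex, "\Cob_\iota"{name=F}] & \Op \arrow[l, shift left=.75ex, "\hB_\iota"{name=U}]
\arrow[phantom, from=F, to=U, "\dashv" rotate=-90]
\end{tikzcd}
\]
to a cofibrantly generated model structure on complete curved absolute partial operads, in which $f$ is a weak equivalence or a fibration if and only if $\hB_\iota f$ is one. The fibrations are exactly the surjections.
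\end{theoremintro}

The proof uses the \textit{expansion} $\PP\langle W\rangle$ of a curved operad, obtained by freely adding generators $w$ and $dw$. By successive approximations, the retraction $\PP\langle W\rangle \to \PP$ lifts against the Cobar construction of any injection. This fact is used twice. By adjunction, it gives the acyclicity condition of the transfer. Combined with a change of free generators, it also gives a mapping cylinder, hence the model structure on cooperads. Thus we need no colored operads, no cofree coalgebras, no coderivations, no interval and no path object, and we never compute the Bar construction of anything. The only results quoted without proof are textbook facts on model categories and locally presentable categories.

\medskip

The mapping cylinder exists for all $\infty$-morphisms. This yields the following statement, which is expected but not proved in \cite[Section 7]{RiL}. Its one-colored analogue is the subject of \cite[Section 11]{LGL}.

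\begin{theoremintro}[Theorem \ref{thm: equivalence}]\label{thm: B}
The adjunction $\Cob_\iota \dashv \hB_\iota$ is a Quillen equivalence.
\end{theoremintro}

Each ingredient has a classical ancestor. Adding acyclic generators is how V. Hinich builds model structures in \cite{Hinich97}. Splitting them off a free object is familiar from the minimal models of \cite{Sullivan, Kontsevich}. The lifting lemma is the usual obstruction argument of deformation theory, see \cite{GM, Hinich01}, and inductions along the canonical filtration are central in \cite{LGL, LGRiL}. Cylinders on free algebras, and their description by a change of generators, come from rational homotopy theory \cite{BL, Tanre}. The appendix is a cardinality argument in the manner of \cite{Bousfield}, as used for coalgebras in \cite{GG}. Our contribution is to show that, suitably combined, these ideas replace the whole study of the complete Bar construction.

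\subsection*{Layout}
Section \ref{sec: recollections} contains the definitions. Expansions and the lifting lemma are the subject of Section \ref{sec: expansions}. Theorem \ref{thm: A} is proved in Section \ref{sec: transfer}, and Theorem \ref{thm: B} in Section \ref{sec: equivalence}. The appendix deals with questions of size.

\subsection*{Conventions}
The field $\kk$ has characteristic $0$. Degrees are homological, $s$ is the suspension, and the Koszul sign rule applies. By a \textit{module} we mean a $\mathbb{Z}$-graded $\mathbb{S}$-module, with no restriction in arities $0$ and $1$. Maps are equivariant, and have degree $0$ unless another degree is given. By Maschke's theorem, submodules have complements, surjections have sections, and acyclic complexes of modules are contractible. A module is \textit{countable} if its total dimension is at most countable.

\section{Recollections on absolute operads and cooperads up to homotopy}\label{sec: recollections}
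In this section, we present the objects of \cite{RiL} and record some formal consequences of their definitions.

\subsection{Absolute partial operads}
For a module $M$ and $m \geq 1$, let $\T_m(M)$ be the module of rooted trees with $m$ vertices labeled by $M$. Substitution of trees makes
\[
\hT(M) \coloneqq \prod_{m \geq 1} \T_m(M)
\]
into a monad.

\begin{Definition}[Complete absolute partial operad]
An \textit{absolute partial operad} is an algebra $(\PP,\gamma)$ over $\hT$. Its \textit{canonical filtration} and the associated quotients are
\[
F^m\PP \coloneqq \gamma\Big(\prod_{k \geq m}\T_k(\PP)\Big)~, \qquad \gr^m\PP \coloneqq F^m\PP/F^{m+1}\PP \qquad (m \geq 1)~.
\]
It is \textit{complete} if the map $\PP \to \lim_m \PP/F^m\PP$ is bijective.
\end{Definition}

This map is always onto: a series of elements $\gamma(y_m)$, with $y_m$ in $\prod_{k \geq m}\T_k(\PP)$, converges to $\gamma(\sum_m y_m)$. So completeness means that $\bigcap_m F^m\PP = 0$.

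\medskip

Morphisms preserve the filtration, and surjective morphisms map $F^m$ onto $F^m$. By the associativity of $\gamma$, a tree with labels in $F^{m_1},\ldots,F^{m_k}$ has its composite in $F^{m_1+\cdots+m_k}$. Hence $\gamma$ induces surjections
\begin{equation}\label{eq: gr}
\T_m(\gr^1\PP) \twoheadrightarrow \gr^m\PP~.
\end{equation}
For the free object $\hT(M)$ one has $F^m = \prod_{k \geq m}\T_k(M)$. It is therefore complete, and \eqref{eq: gr} is bijective in this case.

\medskip

A \textit{derivation along} a morphism $g\colon \PP \to \Q$ is a homogeneous map $e\colon \PP \to \Q$ satisfying the Leibniz rule for $\gamma$: one obtains $e\gamma(y)$ by applying $e$ to one vertex and $g$ to the others, summing over the vertices of each tree of $y$, and composing in $\Q$. Derivations preserve the filtration. The Leibniz rule says that
\[
g + \varepsilon e\colon \PP \longrightarrow \kk[\varepsilon]/(\varepsilon^2) \otimes \Q~, \qquad |\varepsilon| = -|e|~,
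\]
is a morphism, and this target is complete when $\Q$ is. Consequently, derivations with a complete target can be prescribed freely and uniquely on the generators of a free object, or on the factors of a coproduct of complete objects. Derivations along the identity are simply called derivations, and they are stable under graded commutators.

\begin{lemma}\label{lemma: estimate}
Let $u\colon \hT(M) \to \PP$ be either a difference of two morphisms or a derivation along a morphism. If $u(M) \subseteq F^m\PP$, then $u(F^k) \subseteq F^{m+k-1}\PP$ for all $k \geq 1$.
\end{lemma}

\begin{proof}
The image of a labeled tree is a sum of composites of the same shape, each with one label in $u(M)$. An element of $F^k$ is a finite sum of trees with at least $k$ vertices, plus an element of $F^{m+k-1}$, and $u$ preserves the filtration.
\end{proof}

\subsection{Curved operads and cooperads up to homotopy}
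For $\theta$ in $\PP(1)_{-2}$, put
\[
[\theta,x] \coloneqq \theta \circ_1 x - \sum_i x \circ_i \theta~.
\]
This is a derivation, because the two insertions of $\theta$ on each internal edge of a tree cancel.

\begin{Definition}[Curved operad]\label{def: curved}
A \textit{complete curved absolute partial operad}, or \textit{curved operad} for short, is a complete absolute partial operad $\PP$ with a derivation $d$ of degree $-1$ and an element $\theta$ in $\PP(1)_{-2}$, such that
\[
d\theta = 0 \qquad \text{and} \qquad d^2 = [\theta,-]~.
\]
Morphisms preserve $\gamma$, $d$ and $\theta$.
\end{Definition}

Since $[\theta,-]$ raises the filtration, each $\gr^m\PP$ is a complex. A morphism $f$ is a \textit{graded quasi-isomorphism} if $\gr^m f$ is a quasi-isomorphism for all $m \geq 1$.

\medskip

Let $\nu$ be a generator of arity $1$ and degree $-2$, and write $L(V) \coloneqq \hT(V \oplus \kk\nu)$.

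\begin{Definition}[Cooperad up to homotopy]
A \textit{counital partial cooperad up to homotopy} is a module $\C$, with desuspension $V_\C \coloneqq s^{-1}\C$, together with a derivation $d$ such that
\[
\Cob\C \coloneqq (L(V_\C),d,\nu)
\]
is a curved operad. A morphism of curved operads $\Cob\C \to \Cob\D$ is called an \textit{$\infty$-morphism}. It is \textit{strict} if it sends $V_\C$ into $V_\D$, in which case it amounts to a map $\C \to \D$. These objects and their strict morphisms form the category $\Coop$.
\end{Definition}

The functor $\Cob$ is the complete Cobar construction $\Cob_\iota$ of \cite{RiL}. The curved operad $\Cob 0$ is initial.

\medskip

The module $V = \gr^1 L(V)/\kk\nu$ is functorial for morphisms $g\colon L(V) \to L(V')$ which fix $\nu$. We call the induced map $g_1\colon V \to V'$ the \textit{linear part} of $g$. In the same way, $d$ induces a differential $d_1$ on $V_\C$, and the suspension of $(V_\C,d_1)$ is the underlying complex of $\C$. Linear parts of $\infty$-morphisms are chain maps.

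\begin{lemma}[Change of generators]\label{lemma: generators}
A morphism $g\colon L(V) \to L(V')$ which fixes $\nu$ and has a bijective linear part is an isomorphism.
\end{lemma}

\begin{proof}
The map $\gr^1 g$ is bijective, hence so is $\gr^m g = \T_m(\gr^1 g)$ for every $m$. Both sides are complete.
\end{proof}

\begin{Remark}
The adjunction of \cite{RiL} is constructed with values in complete curved $c\mathcal{O}^\vee$-algebras. Their monad is $L$, whose algebras are absolute partial operads with a chosen element $\theta$. They are filtered by the number of internal edges plus the number of vertices labeled by $\nu$. For a tree with $m$ vertices this number lies between $m-1$ and $2m-1$, so completeness has the same meaning as here, and we recover Definition \ref{def: curved}. The appendix of \textit{op.\ cit.}\ also asks that $\theta$ have positive weight. This is automatic for the filtration just described. It cannot be read as $\theta \in F^2\PP$, a condition which no $\Cob\C$ satisfies.
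\end{Remark}

Let $I$ be a set of representatives of the injections between countable objects of $\Coop$, and let $J \subseteq I$ consist of the quasi-isomorphisms. The following routine facts are proved in the appendix, using only the present section.

\begin{Proposition}\label{prop: size}
\leavevmode
\begin{enumerate}
\item The categories of complete absolute partial operads and of curved operads are locally presentable.
\item The category $\Coop$ is locally presentable, its colimits are computed on the underlying complexes, and $\Cob$ has a right adjoint $\hB$.
\item The relative $I$-cell complexes are the injections. The relative $J$-cell complexes are the injective quasi-isomorphisms.
\end{enumerate}
\end{Proposition}

By uniqueness of adjoints, $\hB$ is the complete Bar construction $\hB_\iota$.

\section{Expansions and the lifting lemma}\label{sec: expansions}
In this section, we add acyclic generators to a curved operad, and we show that the retraction which kills them lifts against Cobar constructions of injections.

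\subsection{Expansions}
Given a module $W$, let $W^+ \coloneqq W \oplus s^{-1}W$ be the acyclic complex whose differential sends $w$ to $\overline{w} \coloneqq s^{-1}w$.

\begin{Definition}[Expansion]
Let $\PP$ be a curved operad. Its \textit{expansion} $j\colon \PP \to \PP\langle W\rangle$ is the inclusion into the coproduct $\PP \amalg \hT(W^+)$ of complete absolute partial operads. The curvature is the image of $\theta$, and the derivation extends that of $\PP$ by
\[
dw = \overline{w}~, \qquad d\overline{w} = [\theta,w]~.
\]
\end{Definition}

The derivations $d^2$ and $[\theta,-]$ agree on $\PP$, on $w$ and on $\overline{w}$, so $\PP\langle W\rangle$ is a curved operad. A morphism of curved operads $\PP\langle W\rangle \to \Q$ is the same as a morphism $\PP \to \Q$ together with an arbitrary map of modules $W \to \Q$. In particular, sending $W$ to zero defines a retraction
\[
r\colon \PP\langle W\rangle \longrightarrow \PP~, \qquad rj = \id~.
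\]
The functor $\gr^1$ is left adjoint to the functor which equips a module with zero compositions. It thus preserves coproducts, and $\gr^1\PP\langle W\rangle = \gr^1\PP \oplus W^+$. This is a direct sum of complexes, since $[\theta,w]$ lies in $F^2$.

\begin{lemma}\label{lemma: euler}
The retraction $r$ is a surjective graded quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $h$ be the derivation of degree $1$ which vanishes on $\PP$ and on $W$, and sends $\overline{w}$ to $w$. The derivation $N \coloneqq dh+hd$ is zero on $\PP$ and is the identity on $W^+$. By \eqref{eq: gr}, the complex $\gr^m\PP\langle W\rangle$ is spanned by composites of elements of $\gr^1\PP$ and of $W^+$, and $N$ multiplies such a composite by its number of labels in $W^+$. So this complex is the direct sum of the eigenspaces of $N$, with eigenvalues among $0,\ldots,m$. As $N$ is a null-homotopic chain map on it, the summands with a non-zero eigenvalue are acyclic. The remaining summand is the image of $\gr^m j$, which $\gr^m r$ maps isomorphically onto $\gr^m\PP$.
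\end{proof}

\begin{lemma}\label{lemma: splitting}
Up to isomorphism, the images under $\Cob$ of the injective quasi-isomorphisms $\C \to \D$ are exactly the expansions of $\Cob\C$.
\end{lemma}

\begin{proof}
The expansion $(\Cob\C)\langle W\rangle$ is $L(V_\C \oplus W^+)$, so $j$ is an injective strict morphism with acyclic cokernel $W^+$. Conversely, suppose that $V_\C \subseteq V_\D$ has an acyclic quotient. Choose $W \subseteq V_\D$ mapping isomorphically onto a complement of the cycles of $V_\D/V_\C$. Then $d_1$ is injective on $W$, and $V_\D = V_\C \oplus W \oplus d_1W$. Hence the induced morphism $(\Cob\C)\langle W\rangle \to \Cob\D$ has a bijective linear part, and Lemma \ref{lemma: generators} applies.
\end{proof}

\subsection{The lifting lemma}
Consider a commutative square of curved operads
\[
\begin{tikzcd}[column sep=4pc,row sep=2.5pc]
\Cob\C \arrow[r] \arrow[d,"\Cob i",swap] & \PP \arrow[d,"p"] \\
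\Cob\D \arrow[r] \arrow[ru,dashed,"g"] & \Q~.
\end{tikzcd}
\]
A \textit{lift of order $m$} is a morphism $g$ of the underlying absolute partial operads which makes both triangles commute, and such that $dg-gd$ sends $V_\D$ into $F^m\PP$. The upper triangle forces $g(\nu) = \theta$.

\begin{lemma}[Lifting lemma]\label{lemma: lifting}
Suppose that $i$ is injective and that $p$ is a surjective graded quasi-isomorphism. Then the square has a lift in curved operads. More precisely, any lift of order $m$ is congruent modulo $F^m\PP$ to such a lift.
\end{lemma}

\begin{proof}
A lift of order $1$ exists: define it on a complement of $V_\C$ in $V_\D$ by means of a linear section of $p$.

\medskip

Let $g$ be a lift of order $m$. Then $e \coloneqq dg-gd$ is a derivation along $g$ which vanishes on $\Cob\C$, and
\[
pe = 0~, \qquad de+ed = d^2g-gd^2 = [\theta,g(-)]-g[\nu,-] = 0~.
\]
For $v$ in $V_\D$, we have $dv \equiv d_1v$ modulo $\kk\nu + F^2$. The map $e$ kills $\nu$, and sends $F^2$ into $F^{m+1}\PP$ by Lemma \ref{lemma: estimate}. It therefore induces a map
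\[
\bar{e}\colon V_\D/V_\C \longrightarrow K \coloneqq \ker(\gr^m p)~, \qquad \text{with} \quad d\bar{e}+\bar{e}d_1 = 0~.
\]
Since $\gr^m p$ is a surjective quasi-isomorphism, there is a homotopy $\sigma$ on $K$ with $d\sigma+\sigma d = \id$. The map $\bar{u} \coloneqq \sigma\bar{e}$ satisfies $d\bar{u}-\bar{u}d_1 = \bar{e}$. Since $p(F^{m+1}\PP) = F^{m+1}\Q$, the module $F^m\PP \cap \ker p$ surjects onto $K$. So $\bar{u}$ lifts to a map
\[
u\colon V_\D \longrightarrow F^m\PP \cap \ker p
\]
which vanishes on $V_\C$.

\medskip

Define a morphism $g'$ by $g'(\nu) = \theta$ and $g'(v) = g(v)-u(v)$. It makes both triangles commute. By Lemma \ref{lemma: estimate}, it is congruent to $g$ modulo $F^m\PP$, and
\[
(dg'-g'd)(v) \equiv e(v)-du(v)+u(d_1v) \equiv 0 \pmod{F^{m+1}\PP}~.
\]
Thus $g'$ is a lift of order $m+1$.

\medskip

Iterating, we obtain lifts $g^{(k)}$ of every order $k \geq m$, whose values on the generators converge because $\PP$ is complete. The limits define a morphism which is congruent to $g^{(k)}$ modulo $F^k\PP$ for every $k$. As the filtrations of $\PP$ and $\Q$ are separated, it commutes with $d$ and makes both triangles commute.
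\end{proof}

\section{Mapping cylinders and transfer of model structures}\label{sec: transfer}
In this section, we prove Theorem \ref{thm: A}. The first step is to make any $\infty$-morphism strict and injective, by expanding its target and choosing new generators.

\begin{Proposition}[Mapping cylinder]\label{prop: cylinder}
Let $g\colon \Cob\C \to \Cob\D$ be an $\infty$-morphism. There exist strict injections $i_\C\colon \C \to \M$ and $i_\D\colon \D \to \M$, and an $\infty$-morphism $q\colon \Cob\M \to \Cob\D$, such that $i_\D$ is a quasi-isomorphism and
\[
q \circ \Cob i_\C = g~, \qquad q \circ \Cob i_\D = \id~.
\]
If $g$ is strict, then so is $q$.
\end{Proposition}

\begin{proof}
Put $W \coloneqq sV_\C$ and $\R \coloneqq (\Cob\D)\langle W\rangle = L(V_\D \oplus W^+)$. The formula $c(v) \coloneqq \overline{sv}+sd_1v$ defines an injective chain map $c\colon V_\C \to W^+$. Consider the morphism of absolute partial operads
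\[
\Cob\C \longrightarrow \R~, \qquad \nu \longmapsto \nu~, \quad v \longmapsto jg(v)+c(v)~.
\]
Its composite with $r$ is $g$, and it induces a chain map on $\gr^1$. It is thus a lift of order $2$ in the square with sides $\Cob 0 \to \Cob\C$ and $r$. By Lemmas \ref{lemma: euler} and \ref{lemma: lifting}, there is a morphism of curved operads $\tilde{g}\colon \Cob\C \to \R$ such that $r\tilde{g} = g$, with linear part $(g_1,c)$.

\medskip

Let $U$ be a complement of $c(V_\C)$ in the module $W^+$. Set $V_\M \coloneqq V_\D \oplus V_\C \oplus U$, and let
\[
\Phi\colon L(V_\M) \longrightarrow \R
\]
be the morphism given by $\tilde{g}$ on $V_\C$ and by the inclusions on $V_\D$, $U$ and $\nu$. Its linear part is the identity on $V_\D$ and induces a bijection $V_\C \oplus U \to W^+$ on the quotients. So $\Phi$ is an isomorphism by Lemma \ref{lemma: generators}, and $\Phi^{-1}d\Phi$ defines an object $\M$ of $\Coop$.

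\medskip

The morphisms of curved operads $\Phi^{-1}\tilde{g}$ and $\Phi^{-1}j$ restrict to the inclusions of $V_\C$ and $V_\D$ into $V_\M$. They are therefore strict injections $i_\C$ and $i_\D$, and the complex $V_\M/V_\D \cong W^+$ is acyclic. The morphism $q \coloneqq r\Phi$ satisfies the two equations. It is the identity on $V_\D$, equals $g$ on $V_\C$, and vanishes on $U$. Hence it is strict when $g$ is.
\end{proof}

We use two classical theorems of D. Kan, in the following special cases. For a set $S$ of morphisms, $\mathrm{cof}(S)$ denotes the class of retracts of relative $S$-cell complexes.

\medskip

\textit{Recognition} \cite[Theorem 2.1.19]{Hovey}. In a locally presentable category, let $\mathrm{W}$ be a class of morphisms which contains the identities, is stable under retracts and has the two-out-of-three property. Let $I$ and $J$ be sets of morphisms such that $\mathrm{cof}(J) = \mathrm{cof}(I) \cap \mathrm{W}$. If every morphism with the right lifting property against $I$ lies in $\mathrm{W}$, then $I$ and $J$ generate a model structure with weak equivalences $\mathrm{W}$.

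\medskip

\textit{Transfer} \cite[Theorem 11.3.2]{Hirschhorn}. Let $G$ be a functor from a model category generated by $I$ and $J$ to a locally presentable category, with right adjoint $H$. If $H$ sends relative $G(J)$-cell complexes to weak equivalences, then $G(I)$ and $G(J)$ generate a model structure whose weak equivalences and fibrations are created by $H$.

\begin{theorem}[Model structure on cooperads up to homotopy]\label{thm: cooperads}
The category $\Coop$ has a model structure, generated by $I$ and $J$, whose cofibrations are the injections and whose weak equivalences are the quasi-isomorphisms.
\end{theorem}

\begin{proof}
By Proposition \ref{prop: size} and the recognition theorem, we only have to show that a morphism $f$ with the right lifting property against injections is a quasi-isomorphism. Proposition \ref{prop: cylinder} factors it in $\Coop$ as $f = q\,i_\C$, and $q$ is a quasi-isomorphism because $q\,i_\D = \id$. Since $f$ lifts against $i_\C$, it is a retract of $q$.
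\end{proof}

\begin{theorem}[Transferred model structure]\label{thm: operads}
The category $\Op$ has a model structure, generated by $\Cob(I)$ and $\Cob(J)$, in which $f$ is a weak equivalence or a fibration if and only if $\hB f$ is one. Its fibrations are the surjections.
\end{theorem}

\begin{proof}
By adjunction and Lemma \ref{lemma: splitting}, $\hB p$ is a fibration if and only if $p$ lifts against all expansions of Cobar constructions. By the universal property of expansions, this means that every map from a module $W$ to the target of $p$ lifts to its source. In other words, it means that $p$ is surjective.

\medskip

Let $j\colon \PP \to \PP\langle W\rangle$ be any expansion. By Lemmas \ref{lemma: euler} and \ref{lemma: lifting} and by adjunction, $\hB r$ lifts against all injections. It is thus a quasi-isomorphism by Theorem \ref{thm: cooperads}, and so is its section $\hB j$.

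\medskip

Now let $f\colon \PP \to \Q$ be a relative $\Cob(J)$-cell complex. Taking for $W$ the underlying module of $\Q$, we factor it as
\[
\PP \xrightarrow{~j~} \PP\langle W\rangle \twoheadrightarrow \Q~.
\]
By the first paragraph, $f$ has the left lifting property against surjections, so it is a retract of $j$. By the second, $\hB f$ is a quasi-isomorphism. The transfer theorem applies.
\end{proof}

\section{Application: the Quillen equivalence}\label{sec: equivalence}
In this section, we take the mapping cylinder of the counit of the adjunction.

\begin{theorem}\label{thm: equivalence}
For every $\D$ in $\Coop$, the unit $\eta\colon \D \to \hB\Cob\D$ is a quasi-isomorphism. The adjunction $\Cob \dashv \hB$ is a Quillen equivalence.
\end{theorem}

\begin{proof}
Put $\C \coloneqq \hB\Cob\D$, and let $\epsilon\colon \Cob\C \to \Cob\D$ be the counit. Taking linear parts in $\epsilon \circ \Cob\eta = \id$ shows that $\eta$ is injective in homology.

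\medskip

Apply Proposition \ref{prop: cylinder} to $g = \epsilon$, and let $q^\flat\colon \M \to \C$ be the adjoint of $q$. The two equations of that proposition become
\[
q^\flat i_\C = \id~, \qquad q^\flat i_\D = \eta~.
\]
By the first one, $q^\flat$ is surjective in homology. By the second one, so is $\eta$, because $i_\D$ is a quasi-isomorphism.

\medskip

Finally, the adjoint of a morphism $f\colon \Cob\D \to \PP$ is $\hB f \circ \eta$. It is a quasi-isomorphism exactly when $f$ is a weak equivalence.
\end{proof}

\section*{Appendix: Why are these categories presentable?}
We use the following facts from \cite{AR}. Algebras over a monad which preserves $\aleph_1$-filtered colimits, on a locally $\aleph_1$-presentable category, form a locally $\aleph_1$-presentable category (2.78). So does a full subcategory of such a category, if it is closed under limits and $\aleph_1$-filtered colimits (2.48). We also use the adjoint functor theorem: a colimit-preserving functor between locally presentable categories has a right adjoint.

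\begin{proof}[Proof of Proposition \ref{prop: size}]
(1) Each $\T_m$ preserves filtered colimits, and countable products commute with $\aleph_1$-filtered colimits. So $\hT$ and $L$ preserve $\aleph_1$-filtered colimits. Regard $\hT$ as a monad on modules, and $L$ as a monad on modules with an endomorphism $d$ of degree $-1$, where $d\nu = 0$. Their algebras are, respectively, the absolute partial operads and the triples $(\PP,d,\theta)$ with $d\theta = 0$. Both categories are locally $\aleph_1$-presentable, and their limits and $\aleph_1$-filtered colimits are computed on modules.

\medskip

The equation $d^2 = [\theta,-]$ passes to these limits and colimits. Completeness passes to limits, since the projections preserve the filtration and are jointly injective. In an $\aleph_1$-filtered colimit of complete objects, suppose that $x = \gamma(y_m)$ with $y_m$ in $\prod_{k \geq m}\T_k$, for every $m$. These countably many elements and equations come from a single stage, which is complete, so $x = 0$. This proves (1).

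\medskip

(2) An object of $\Coop$ is a module $V$ with a map $d\colon V \to L(V)$ of degree $-1$, whose extension to a derivation killing $\nu$ satisfies $d^2 = [\nu,-]$ on $V$. Given a diagram $(\C_\alpha)$, the module $V \coloneqq \mathrm{colim}\, V_{\C_\alpha}$ inherits such a map. The equation holds on the images of the $V_{\C_\alpha}$, which span $V$, so we obtain an object $\C$. Whether a map $V \to \PP$ defines a morphism of curved operads can be tested on these images, and so can strictness when $\PP$ is a Cobar construction. Hence $\C$ is the colimit of the diagram, and $\Cob$ preserves it.

\medskip

Call a submodule $U \subseteq V_\D$ a \textit{subobject} of $\D$ if $dU \subseteq L(U)$. Every element of $L(V_\D)$ lies in $L(U)$ for some countable $U$. Iterating this remark countably many times, we see that every countable submodule lies in a countable subobject. So $\D$ is the $\aleph_1$-filtered union of its countable subobjects. Countable objects are $\aleph_1$-presentable. Indeed, a strict morphism from one of them to an $\aleph_1$-filtered colimit factors linearly through some stage, uniquely up to passing to a later stage. The countably many equations expressing strictness then hold at a later stage, because $L$ preserves the colimit. Thus $\Coop$ is locally presentable, and $\Cob$ has a right adjoint.

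\medskip

(3) Colimits are computed on complexes, so relative $I$-cell complexes are injections and relative $J$-cell complexes are injective quasi-isomorphisms.

\medskip

For the converse, note that sums of subobjects are subobjects. So are binary intersections, since $L(U) \cap L(U') = L(U \cap U')$. To check this equality, apply $L(\pi)$, where $\pi$ is a projection onto $U$ which sends $U'$ into $U \cap U'$. Given a subobject $\C \subsetneq \D$, choose a countable subobject $\E$ not contained in $\C$. Then $\C \to \C+\E$ is a pushout of $\C \cap \E \to \E$, which is isomorphic to an element of $I$.

\medskip

If $\D/\C$ is acyclic, we first enlarge $\E$. Choose countable subobjects $\E = \E_0 \subseteq \E_1 \subseteq \cdots$ such that every cycle of $(\C+\E_k)/\C$ bounds in $(\C+\E_{k+1})/\C$, and replace $\E$ by their union. Now $\E/(\C \cap \E) \cong (\C+\E)/\C$ is acyclic. So $\C \cap \E \to \E$ is isomorphic to an element of $J$, and $\D/(\C+\E)$ is again acyclic.

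\medskip

In both cases we repeat this step transfinitely. At limit ordinals we take unions, which preserves the acyclicity of the quotient in the second case. The subobjects increase strictly until they reach $\D$, and this exhibits $\C \to \D$ as a relative cell complex.
\end{proof}

\begin{thebibliography}{LGRiL23}

\bibitem[AR94]{AR} J. Ad\'amek and J. Rosick\'y, \textit{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem[Ane14]{Anel} M. Anel, \textit{Cofree coalgebras over operads and representative functions}, arXiv:1409.4688.

\bibitem[BL77]{BL} H. J. Baues and J.-M. Lemaire, \textit{Minimal models in homotopy theory}, Math. Ann. 225 (1977), 219--242.

\bibitem[BMDC20]{BMDC} J. Bellier-Mill\`es and G. C. Drummond-Cole, \textit{Homotopy theory of curved operads and curved algebras}, arXiv:2007.03004.

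\bibitem[Bou75]{Bousfield} A. K. Bousfield, \textit{The localization of spaces with respect to homology}, Topology 14 (1975), 133--150.

\bibitem[GG99]{GG} E. Getzler and P. Goerss, \textit{A model category structure for differential graded coalgebras}, preprint, 1999.

\bibitem[GM88]{GM} W. M. Goldman and J. J. Millson, \textit{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988), 43--96.

\bibitem[Hin97]{Hinich97} V. Hinich, \textit{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997), 3291--3323.

\bibitem[Hin01]{Hinich01} V. Hinich, \textit{DG coalgebras as formal stacks}, J. Pure Appl. Algebra 162 (2001), 209--250.

\bibitem[Hir03]{Hirschhorn} P. S. Hirschhorn, \textit{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Hov99]{Hovey} M. Hovey, \textit{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

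\bibitem[Kon03]{Kontsevich} M. Kontsevich, \textit{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

\bibitem[LG17]{LG} B. Le Grignou, \textit{Algebraic operads up to homotopy}, arXiv:1707.03465.

\bibitem[LGL18]{LGL} B. Le Grignou and D. Lejay, \textit{Homotopy theory of linear coalgebras}, arXiv:1803.01376.

\bibitem[LGRiL23]{LGRiL} B. Le Grignou and V. Roca i Lucio, \textit{Homotopical operadic calculus in positive characteristic}, arXiv:2310.13095.

\bibitem[PRY26]{PRY} D. Petersen, V. Roca i Lucio and S. Yalin, \textit{Unifying Koszul dualities via point-set models}, arXiv:2603.29910.

\bibitem[RiL22]{RiL} V. Roca i Lucio, \textit{Curved operadic calculus}, arXiv:2201.07155.

\bibitem[Sul77]{Sullivan} D. Sullivan, \textit{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem[Tan83]{Tanre} D. Tanr\'e, \textit{Homotopie rationnelle: mod\`eles de Chen, Quillen, Sullivan}, Lecture Notes in Math. 1025, Springer, 1983.

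\end{thebibliography}

\end{document}
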